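\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Closures of discrete sets in countably tight compacta]
{The cardinality of a countably tight compactum is the supremum of the sizes of the closures of its discrete subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a space $X$, let $g(X)$ be the supremum of the cardinalities of the closures of its
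discrete subspaces. Using a dichotomy about free sequences and chains of elementary
submodels, we prove the first two of the following statements for every compact Hausdorff
space $X$ of countable tightness. The third shows that the exception in (2) is needed.

\begin{enumerate}
\item $g(X)=|X|$.

\item There is a discrete $D\subset X$ with $|\overline{D}|=|X|$, except possibly when
$\cc<|X|\le 2^\cc$ and $\omega<\cf(|X|)<|X|$. If $X$ is sequential then there is no exception.

\item It is consistent with CH that some such $X$ of cardinality $\aleph_{\omega_1}$ has no
discrete subspace $D$ with $|\overline{D}|=|X|$.
\end{enumerate}

This settles Conjecture 2 of Dow \cite{D}, which was confirmed in \cite{JS} under a weak form
of GCH. The equality $g(X)=|X|$ is a theorem of ZFC, while the assertion that the supremum is always
attained is independent of ZFC.
\end{abstract}

\maketitle

The purpose of this note is to establish in ZFC the equality described by the title, and to
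decide whether the supremum in it has to be a maximum.

By a compactum we mean a compact Hausdorff space. Arhangel'skii asked whether the cardinal function
$$g(X)=\sup\{|\overline{D}| : D\subset X \text{ is discrete}\}$$
agrees with $|X|$ on compacta. Dow gave a consistent counterexample of tightness $\omega_1$ in \cite{D},
and conjectured that there is none of countable tightness. Juh\'asz and Szentmikl\'ossy proved in
\cite{JS} that if $2^\kappa$ is a finite successor of $\kappa$ for every infinite $\kappa$, then every
countably tight compactum $X$ even has a discrete subspace $D$ with $|\overline{D}|=|X|$.
The conjecture thus has two readings, according to whether or not the supremum is required to be
attained. We settle both.

All spaces below are Hausdorff, and our notation for cardinal functions is that of \cite{J}.
Elementary submodels are always submodels of $H(\Omega)$ for a sufficiently large regular $\Omega$.
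The isolated points of a scattered space are dense in it, so the closure of any scattered subspace
is also the closure of a discrete one. This applies in particular to right separated subspaces.

A sequence $\langle x_\xi : \xi<\eta\rangle$ in $X$ is {\em free} if
$\{x_\zeta:\zeta<\xi\}$ and $\{x_\zeta:\xi\le\zeta<\eta\}$ have disjoint closures for all $\xi<\eta$.
The range of a free sequence is discrete. A countably tight compactum has no free sequence of length
$\omega_1$, since a complete accumulation point of such a sequence would be in the closure of a proper
initial segment.

Our starting point is the following dichotomy of Juh\'asz, Soukup and Szentmikl\'ossy, which is the case
$\kappa=\omega_1$ of Theorem 2 of \cite{JSS}. {\em Let $M$ be a countably closed elementary submodel with $X\in M$ and
$|M|+1\subset M$, and let $\mathcal{F}$ be the family of the ranges of those countable free sequences of $X$ that
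lie in $X\cap M$. If $\psi(\overline{D},X)\le|M|$ for all $D\in\mathcal{F}$, then either
$X=\bigcup\{\overline{D}:D\in\mathcal{F}\}$ or $X$ has a free sequence of length $\omega_1$.}
We use both this statement and the idea of its proof. The statement yields the following proposition, which
also follows from the discrete generation of countably tight compacta, see \cite{DTTW}.

\begin{proposition}\label{pr:cover}
If $X$ is a countably tight compactum and $A\subset X$, then $\overline{A}$ is the union of at most
$(|A|+\omega)^\omega$ closures of discrete sets.
\end{proposition}

\begin{proof}
By countable tightness we may assume that $A$ is countable. Then $K=\overline{A}$ is a compactum of weight
$\le\cc$, hence each of its closed subsets has pseudocharacter $\le\cc$ in $K$. Apply the dichotomy to $K$ and
a model $M$ of cardinality $\cc$. The second alternative is impossible, and $|\mathcal{F}|\le\cc$.
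\end{proof}

The proof of the dichotomy takes a point $p$ that is separated from certain closures by sets belonging to $M$,
and reflects $p$ into $M$ repeatedly to produce a free sequence. In the situations that interest us,
a countably closed model containing enough separating sets would be too large. So we run the same argument
along a chain of small models, where each model is only asked to contain one set that avoids its predecessor.

\begin{theorem}\label{tm:chain}
Let $X$ be a compactum, let $\eta$ be a limit ordinal, and let $\langle M_\alpha:\alpha<\eta\rangle$ be an increasing
chain of elementary submodels with $X\in M_0$. For each $\alpha<\eta$ let $C_\alpha\in M_{\alpha+1}$ be a closed subset of $X$
with $$C_\alpha\cap\overline{X\cap M_\alpha}=\emptyset.$$ Then either every point of $X$ belongs to $C_\alpha$
for only countably many $\alpha$, or $X$ has a free sequence of length $\omega_1$.
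\end{theorem}

\begin{proof}
Suppose that $p\in C_{\alpha_\xi}$ for all $\xi<\omega_1$, where the ordinals $\alpha_\xi$ are strictly increasing.
Fix $\xi<\omega_1$. The intersection of finitely many of the sets $C_{\alpha_\zeta}$ with $\zeta\le\xi$ belongs to
$M_{\alpha_\xi+1}$ and contains $p$, so by elementarity it meets $X\cap M_{\alpha_\xi+1}$. By compactness we may pick
$$x_\xi\in\overline{X\cap M_{\alpha_\xi+1}}\cap\bigcap\{C_{\alpha_\zeta}:\zeta\le\xi\}.$$
For each $\xi$ we then have $\{x_\zeta:\zeta<\xi\}\subset\overline{X\cap M_{\alpha_\xi}}$ and
$\{x_\zeta:\zeta\ge\xi\}\subset C_{\alpha_\xi}$. These two closed sets are disjoint, so
$\langle x_\xi:\xi<\omega_1\rangle$ is free.
\end{proof}

The next lemma is not new: it also follows from Shapirovskii's theorem that countably tight compacta have
point-countable $\pi$-bases, see \cite{Sh}.

\begin{lemma}\label{lm:pc}
Let $P$ be a countably tight compactum and let $\lambda\le d(P)$ be an uncountable cardinal. Then there are non-empty open sets
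$V_\alpha\subset P$ for $\alpha<\lambda$ such that $\{\alpha<\lambda:x\in V_\alpha\}$ is countable for all $x\in P$.
\end{lemma}

\begin{proof}
We build an increasing continuous chain of elementary submodels $M_\alpha$ for $\alpha<\lambda$, with $P\in M_0$ and
$|M_\alpha|\le|\alpha|+\omega$. As $P\cap M_\alpha$ is not dense, there is a non-empty open $V_\alpha$ whose closure
$C_\alpha$ misses $\overline{P\cap M_\alpha}$, and we choose $M_{\alpha+1}$ to contain $C_\alpha$.
Now apply Theorem \ref{tm:chain}.
\end{proof}

We shall combine this with Hajnal's set mapping theorem from \cite{H}: {\em if $\tau<\lambda$ are infinite cardinals and
$a_\alpha\in[\lambda]^{<\tau}$ for $\alpha<\lambda$, then there is $J\in[\lambda]^\lambda$ such that
$\beta\notin a_\alpha$ for any distinct $\alpha,\beta\in J$.}

\begin{definition}
A family $\langle Q_i:i\in I\rangle$ of non-empty closed subsets of $X$ is {\em separated} if there are open sets
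$V_i\supset Q_i$ with $V_i\cap Q_j=\emptyset$ for all $j\ne i$. If $I$ is an ordinal and we require
$V_i\cap Q_j=\emptyset$ only for $j>i$, then the family is {\em right separated}.
\end{definition}

The sets $V_i$ are allowed to meet each other. Both notions are unchanged if we pass from $X$ to a closed subspace that includes all
the $Q_i$. Our next lemma is a variant of the classical Cantor scheme.

\begin{lemma}\label{lm:tree}
Let $\mathcal{Q}\ne\emptyset$ be a family of non-empty closed subsets of a compactum $X$, and let $\nu_n$ be non-zero cardinals
for $n<\omega$. Assume that, for each $n$, every $Q\in\mathcal{Q}$ includes a separated family of $\nu_n+1$ members of
$\mathcal{Q}$. Then there is a discrete $D\subset X$ with $|\overline{D}|\ge\prod_{n<\omega}\nu_n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of finite sequences $s$ with $s(k)<\nu_k$ for all $k$ in the domain of $s$, and let $*$ be a new symbol.
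Start with any $Q_\emptyset\in\mathcal{Q}$. If $s\in\Sigma$ has length $n$ and $Q_s\in\mathcal{Q}$ is given, choose
members $Q_{s\cat\alpha}\subset Q_s$ of $\mathcal{Q}$ for $\alpha\in\nu_n\cup\{*\}$ that form a separated family, as witnessed
by open sets $V_{s\cat\alpha}$. Pick $d_s\in Q_{s\cat *}$ and put $D=\{d_s:s\in\Sigma\}$.

The intersection $W_s$ of the sets $V_u$, where $u$ runs over the non-empty initial segments of $s\cat *$, is a neighborhood
of $d_s$. If $t\in\Sigma$ and $t\ne s$, then neither of $s\cat *$ and $t\cat *$ extends the other. So they have initial segments
$u\cat\alpha$ and $u\cat\beta$, respectively, with $\alpha\ne\beta$. Since $W_s\subset V_{u\cat\alpha}$ and
$d_t\in Q_{u\cat\beta}$, we get $d_t\notin W_s$. Hence $D$ is discrete.

For each $b\in\prod_{n<\omega}\nu_n$, the closed sets $\overline{D}\cap Q_{b\res n}$ are non-empty and decreasing, so their
intersection is non-empty. Different choices of $b$ give disjoint intersections.
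\end{proof}

Part (iii) of the following lemma is the main new step. It gives many separated closed sets, each of which is still large,
and it involves no exponent other than $\omega$.

\begin{lemma}\label{lm:large}
Let $X$ be a countably tight compactum, let $\kappa$ be an uncountable cardinal, and put $\theta=\cf(\kappa)$. Call a set
{\em small} if its cardinality is $<\kappa$ and {\em large} otherwise. If $\kappa$ is singular, let
$\langle\kappa_i:i<\theta\rangle$ be an increasing sequence of infinite regular cardinals cofinal in $\kappa$. If $\kappa$ is regular, let
$\kappa_i=1$ for all $i<\theta$. Assume the following.
\begin{enumerate}[(a)]
\item Every discrete subset of $X$ has small closure.
\item If $\varrho<\kappa$ is an infinite regular cardinal, then every closed $F\subset X$ with $|F|\ge\varrho$ has a discrete subset
$D$ with $|\overline{D}|\ge\varrho$.
\end{enumerate}
Then these statements hold.
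\begin{enumerate}[(i)]
\item There is no right separated family $\langle Q_i:i<\theta\rangle$ in $X$ with $|Q_i|\ge\kappa_i$ for all $i<\theta$.
\item Every large closed set includes a non-empty closed set $P$ all of whose non-empty relatively open subsets are large.
\item Let $\lambda\ge\omega_2$ be a cardinal such that all subsets of $X$ of size $<\lambda$ have small closure.
Suppose that either $\lambda^\omega<\theta$, or else $\theta^+<\lambda$ and $\lambda^\omega<\kappa$. Then every large closed set
includes a separated family of $\lambda$ large closed sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that there is such a family, witnessed by open sets $V_i$. Choose discrete sets $D_i\subset Q_i$ with
$|\overline{D_i}|\ge\kappa_i$, using (b) if $\kappa$ is singular. The set $S=\bigcup_{i<\theta}D_i$ is scattered. Indeed, if
$\emptyset\ne A\subset S$ and $i$ is least with $A\cap D_i\ne\emptyset$, then $A\cap V_i=A\cap D_i$, so the points of $A\cap D_i$
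are isolated in $A$. The sets $\overline{D_i}\subset Q_i$ are pairwise disjoint, hence
$|\overline{S}|\ge\sum_{i<\theta}\kappa_i=\kappa$. This contradicts (a).

\smallskip

(ii) Let $F$ be large and closed. We work in the subspace $F$, and let $O$ be the union of its small open subsets. It suffices to show that
$O$ is small, for then $P=F\setminus O$ is as required. Let $\mathcal{N}$ be the family of those closed sets that are included in a
small open set.

Suppose that the sizes of the members of $\mathcal{N}$ have no bound below $\kappa$. The union of fewer than $\theta$ small sets is
small, so by recursion on $i<\theta$ we can choose $N_i\in\mathcal{N}$ and small open sets $V_i\supset N_i$ such that
$$|N_i|>\omega+\kappa_i+\Big|\bigcup_{j<i}V_j\Big|.$$
The sets $Q_i=N_i\setminus\bigcup_{j<i}V_j$ then contradict (i).

So there is an infinite $\sigma<\kappa$ that bounds these sizes. By regularity, each $x\in O$ has an open neighborhood $V_x$ with
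$|V_x|\le\sigma$. If $O$ were large, we could pick $x_\alpha\in O\setminus\bigcup_{\beta<\alpha}V_{x_\beta}$ for all $\alpha<\kappa$.
This would be a large right separated subspace, contradicting (a).

\smallskip

(iii) Let $P$ be a subset of the given closed set as in (ii). We work in the subspace $P$. Since $P$ is large, we have $d(P)\ge\lambda$.
Let the open sets $V_\alpha$ for $\alpha<\lambda$ be given by Lemma \ref{lm:pc}, and for $x\in P$ put
$$a(x)=\{\alpha<\lambda:x\in V_\alpha\}.$$
These sets are countable, so the function $a$ takes at most $\lambda^\omega$ values. For each $\alpha<\lambda$ fix a closed set
$W_\alpha\subset V_\alpha$ with non-empty interior. By the choice of $P$, the set $W_\alpha$ is large. We shall find
$a_\alpha\subset\lambda$ such that
$$Q_\alpha=\{x\in W_\alpha:a(x)\subset a_\alpha\}=W_\alpha\setminus\bigcup\{V_\beta:\beta\in\lambda\setminus a_\alpha\}$$
is large. Note that $Q_\alpha$ is closed for any choice of $a_\alpha$.

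If $\lambda^\omega<\theta$, then $a$ is constant on a large subset of $W_\alpha$, and we let $a_\alpha$ be this constant value. In this
case $|a_\alpha|<\omega_1<\lambda$.

If $\theta^+<\lambda$ and $\lambda^\omega<\kappa$, then $\kappa$ is singular. For each $i<\theta$ the function $a$ is constant on a subset
of $W_\alpha$ of size $\kappa_i$, because $\lambda^\omega\cdot\kappa_i<\kappa$. We fix one such value for each $i$ and let $a_\alpha$ be their union.
In this case $|a_\alpha|<\theta^+<\lambda$.

In both cases $Q_\alpha$ is large, and Hajnal's theorem gives $J\in[\lambda]^\lambda$ such that $\beta\notin a_\alpha$ for distinct
$\alpha,\beta\in J$. For such $\alpha$ and $\beta$ we have $Q_\beta\subset V_\beta$ and $Q_\alpha\cap V_\beta=\emptyset$. Thus
$\langle Q_\alpha:\alpha\in J\rangle$ is separated.
\end{proof}

We now come to the main theorem, which severely restricts the cardinals that closures of discrete sets can fail to reach.

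\begin{theorem}\label{tm:main}
Let $X$ be a countably tight compactum, and let $\kappa\le|X|$ be an infinite cardinal such that $|\overline{D}|<\kappa$ for every
discrete $D\subset X$. Then $\kappa>\cc$ and $\omega<\cf(\kappa)<\kappa$. Moreover, for every $\sigma<\kappa$ the space $X$ has a separable
closed subspace of cardinality $>\sigma$.
\end{theorem}

\begin{proof}
We use induction on $\kappa$, for all $X$ simultaneously.

Clearly $X$ is not scattered, so the family $\mathcal{Q}$ of its non-empty closed dense-in-itself subsets is non-empty. Each member of
$\mathcal{Q}$ includes three pairwise disjoint members of $\mathcal{Q}$, namely the closures of suitable relatively open sets, and these form a
separated family. Lemma \ref{lm:tree} with $\nu_n=2$ now shows that $\kappa>\cc$.

By the inductive hypothesis, no infinite regular $\varrho<\kappa$ can play the role of $\kappa$ for a closed subspace of $X$. So both
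assumptions of Lemma \ref{lm:large} hold, and we adopt its notation. Let $\mu$ be the least cardinal with $\mu^\omega\ge\kappa$.
Then $\cc<\mu\le\kappa$, and
\begin{equation}\label{eq:mu}
\nu^\omega<\mu\quad\text{for all }\nu<\mu,
\end{equation}
because $\nu^\omega\ge\mu$ would imply $\nu^\omega\ge\mu^\omega\ge\kappa$. If $\mu<\kappa$ then $\cf(\mu)=\omega$, since otherwise
\eqref{eq:mu} would give $\mu^\omega=\mu$.

We claim that $\theta<\mu$. Suppose that $\mu\le\theta$. By Proposition \ref{pr:cover} and \eqref{eq:mu}, the closure of any set of size $<\mu$
is the union of fewer than $\theta$ small sets, hence it is small.

If $\mu=\kappa$, this yields $d(X)\ge\kappa$. Take open sets $V_\alpha$ for $\alpha<\kappa$ as in Lemma \ref{lm:pc}, and pick $x_\alpha\in V_\alpha$.
As $\kappa\ge\omega_2$, Hajnal's theorem applies to the countable sets $\{\beta<\kappa:x_\alpha\in V_\beta\}$. It gives $J\in[\kappa]^\kappa$ with
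$x_\alpha\notin V_\beta$ for distinct $\alpha,\beta\in J$. Then $\{x_\alpha:\alpha\in J\}$ is a large discrete set, a contradiction.

If $\mu<\kappa$, choose an increasing sequence of cardinals $\lambda_n\ge\omega_2$ cofinal in $\mu$, with each $\lambda_n<\mu$. By \eqref{eq:mu} we have
$\lambda_n^\omega<\theta$. So, by part (iii) of Lemma \ref{lm:large}, every large closed set includes a separated family of $\lambda_n$ large closed
sets. Lemma \ref{lm:tree}, applied to the family of all large closed sets, produces a discrete $D$ with
$$|\overline{D}|\ge\prod_{n<\omega}\lambda_n=\mu^\omega\ge\kappa.$$
This contradiction proves the claim.

Thus $\theta<\mu\le\kappa$, and so $\kappa$ is singular. Next, let $P\subset X$ be as in part (ii) of Lemma \ref{lm:large}. Being an infinite
Hausdorff space, $P$ has infinitely many pairwise disjoint non-empty open subsets. Each of them includes a closed set with non-empty interior in $P$,
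and these closed sets are large and form a separated family. By part (i) of the lemma, it follows that $\theta>\omega$.

Finally, suppose that all separable closed subspaces of $X$ have cardinality $\le\sigma$ for some $\sigma<\kappa$. The cardinal $\mu$ is either equal to
$\kappa$ or has countable cofinality, so it is a limit cardinal. Hence $\lambda=\theta^{++}<\mu$, and $\lambda^\omega<\kappa$ by \eqref{eq:mu}. By countable
tightness, the closure of any set of size $<\lambda$ has cardinality at most $\lambda^\omega\cdot\sigma<\kappa$. Now part (iii) of Lemma \ref{lm:large}
gives a separated family of $\lambda$ large closed sets, and any $\theta$ of them contradict part (i).
\end{proof}

\begin{corollary}\label{co:g}
For every countably tight compactum $X$ we have $g(X)=|X|$.
\end{corollary}

\begin{proof}
This is trivial for finite $X$. If $X$ is infinite then so is $g(X)$. If we had $g(X)<|X|$, then the regular cardinal $\kappa=g(X)^+$ would contradict
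Theorem \ref{tm:main}.
\end{proof}

\begin{corollary}\label{co:max}
A countably tight compactum $X$ has a discrete subspace $D$ with $|\overline{D}|=|X|$ in each of the following cases:
\begin{enumerate}[(i)]
\item $|X|$ is regular or has countable cofinality;
\item $|X|\le\cc$ or $|X|>2^\cc$;
\item every separable closed subspace of $X$ has cardinality $\le\cc$, in particular if $X$ is sequential.
\end{enumerate}
Consequently, if $2^\cc<\aleph_{\omega_1}$ or PFA holds, then every countably tight compactum has such a subspace.
\end{corollary}

\begin{proof}
We may assume that $X$ is infinite. Apply Theorem \ref{tm:main} with $\kappa=|X|$, and recall that separable Hausdorff spaces have cardinality $\le 2^\cc$.
For the last sentence, note that $\aleph_{\omega_1}$ is the first singular cardinal of uncountable cofinality, and that under PFA all countably tight compacta
are sequential, by Balogh's theorem \cite{B}.
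\end{proof}

Corollary \ref{co:g} sharpens the inequality $|X|\le g(X)^\omega$ that Dow obtained for countably tight compacta in \cite{D}. Corollary \ref{co:max} includes
the theorem of \cite{JS}, and replaces its assumption on all powers $2^\kappa$ with a weaker assumption on $2^\cc$ alone.

We next show that the supremum may fail to be attained at $\aleph_{\omega_1}$, the first cardinal left open by Corollary \ref{co:max}.
A {\em tree} will mean a non-empty subset of $2^{<\omega_1}$ that is closed under initial segments. A {\em branch} of a tree is a member of $2^{\omega_1}$ all of whose
proper initial segments are in the tree. The following proposition is a routine application of Stewart's forcing for adding a Kurepa tree.

\begin{proposition}\label{pr:trees}
If ZFC is consistent, then it is consistent that $\diamondsuit$ holds and for every $i<\omega_1$ there is a tree $T_i$ with exactly $\aleph_{i+2}$ branches.
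\end{proposition}

\begin{proof}
Start with a model $V$ of GCH and $\diamondsuit$. A condition of $\mathbb{P}_i$ is a pair $p=\langle t_p,f_p\rangle$. Here $t_p\subset 2^{\le\alpha_p}$ is a countable tree,
for some $\alpha_p<\omega_1$, in which every node has an extension of length $\alpha_p$, and $f_p$ is a countable partial function from $\omega_{i+2}$ into
$t_p\cap 2^{\alpha_p}$. We put $q\le p$ if $t_q\cap 2^{\le\alpha_p}=t_p$ and $f_q(\xi)$ is defined and extends $f_p(\xi)$ whenever the latter is defined.

This forcing is $\sigma$-closed. Indeed, given a decreasing sequence of conditions $p_n$ whose heights are not eventually constant, we add to $\bigcup_n t_{p_n}$ a top level
consisting of the sequences $\bigcup_n f_{p_n}(\xi)$ and of one cofinal path through each node. If the heights are eventually constant, we take the union of a tail of the functions $f_{p_n}$.
By density, the union $T_i$ of the trees in a generic filter $G_i$ has countable levels, and the functions $f_p$ produce $\aleph_{i+2}$ distinct branches of $T_i$.

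Let $\mathbb{P}$ be the countable support product of the $\mathbb{P}_i$ for $i<\omega_1$. It is $\sigma$-closed, so it preserves $\diamondsuit$. Two conditions with the same support
and the same trees are compatible if their functions agree on their common domains. Hence $\mathbb{P}$ is $\omega_2$-cc, by CH and the $\Delta$-system lemma, and it preserves all cardinals.
As $\mathbb{P}_i$ is $\omega_2$-cc and has size $\aleph_{i+2}$, we have $2^{\omega_1}=\aleph_{i+2}$ in $V[G_i]$. The product of the remaining factors is still $\sigma$-closed in
$V[G_i]$. By Silver's lemma, $\sigma$-closed forcing adds no branch to a tree with countable levels, so $T_i$ has exactly $\aleph_{i+2}$ branches in the final model.
(See \cite{Ku} for the standard facts used here.)
\end{proof}

The topology of our example is built by splitting points along a tree, a method that goes back to Fedorchuk \cite{F} and was developed by Koszmider \cite{Ko}.
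Countable tightness is arranged as in Ostaszewski's construction \cite{O}. We attach the trees $T_i$ to the points of a Luzin set, so that a nowhere dense set can reach only countably many of them.

\begin{example}\label{ex}
Assume $\diamondsuit$, and assume that for every $i<\omega_1$ there is a tree $T_i$ with exactly $\aleph_{i+2}$ branches. Then there is a countably tight compactum $X$ of cardinality
$\aleph_{\omega_1}$ such that $|\overline{D}|<\aleph_{\omega_1}$ for every discrete $D\subset X$.
\end{example}

\begin{proof}
By CH there is a set $\{r_i:i<\omega_1\}$ of distinct points of the Cantor set $2^\omega$ that has countable intersection with every nowhere dense set. By $\diamondsuit$ there are cofinal sets
$S_\delta\subset\delta$, for the countable limit ordinals $\delta>0$, such that every uncountable subset of $\omega_1$ includes some $S_\delta$. Consider the tree
$$T=2^{<\omega}\cup\{r_i\cat s: i<\omega_1,\ s\in T_i\},$$
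and let $X$ be the set of those $x\in 2^{\le\omega_1}\setminus T$ all of whose proper initial segments are in $T$. Every $x\in X$ has length $\lh(x)\ge\omega$.
The map $\pi(x)=x\res\omega$ takes $X$ onto $2^\omega$. By CH we have $|\pi^{-1}(r_i)|=\aleph_{i+2}$, while all other fibers of $\pi$ are singletons. Thus $|X|=\aleph_{\omega_1}$.

For $s\in T\cup X$ put $X_s=\{x\in X:s\subset x\}$. This set is non-empty, and it equals $\{s\}$ if $s\in X$. For $\beta<\lh(s)$ put
$$E(s,\beta)=\{x\in X: x\res\beta=s\res\beta \text{ and } x(\beta)\ne s(\beta)\}.$$
The sets $E(s,\beta)$ are non-empty and partition $X\setminus X_s$.

By recursion on the length of $t\in T$, we shall partition $X$ into two sets $U(t\cat 0)$ and $U(t\cat 1)$ with $X_{t\cat j}\subset U(t\cat j)$. For $s\in T\cup X$, let $\mathcal{W}(s)$ consist of $X$
and all finite intersections of the sets $U(s\res(\beta+1))$ with $\beta<\lh(s)$. Note that $\bigcap\mathcal{W}(s)=X_s$. We maintain the following two conditions for all $W\in\mathcal{W}(s)$:
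\begin{enumerate}[(a)]
\item for each $\beta<\lh(s)$, the set $W$ either includes or misses $E(s,\beta)$;
\item for each countable limit ordinal $\delta$ with $0<\delta\le\lh(s)$, the set $W$ includes $E(s,\beta)$ for some $\beta\in S_\delta$.
\end{enumerate}

These are trivial for $s=\emptyset$. If $\lh(s)$ is a limit ordinal, then $W\in\mathcal{W}(s\res\gamma)$ for all sufficiently large $\gamma<\lh(s)$. This gives (a), and it gives (b) for
$\delta<\lh(s)$. It also gives (b) for $\delta=\lh(s)$, because $W\supset X_{s\res\gamma}\supset E(s,\beta)$ whenever $\gamma\le\beta<\lh(s)$.

Now let $t\in T$ satisfy (a) and (b). As $\mathcal{W}(t)$ is countable, it contains a sequence $X=W_0\supset W_1\supset\cdots$ such that each member of $\mathcal{W}(t)$ includes some $W_n$.
The sets $R_n=W_n\setminus W_{n+1}$, some of which may be empty, partition $X\setminus X_t$. By (a), each of them is a union of sets $E(t,\beta)$. By (b), the set
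$$I_\delta=\{n<\omega: R_n\supset E(t,\beta)\text{ for some }\beta\in S_\delta\}$$
is infinite for each limit ordinal $\delta$ with $0<\delta\le\lh(t)$. There are only countably many such $\delta$, so we may partition $\omega$ into $A_0$ and $A_1$ that both have infinite intersection
with every $I_\delta$. For $j<2$ we put
$$U(t\cat j)=X_{t\cat j}\cup\bigcup\{R_n:n\in A_j\}.$$
Then (a) clearly holds for $t\cat j$. So does (b), since every member of $\mathcal{W}(t\cat j)$ includes $R_n$ for all sufficiently large $n\in A_j$. This completes the recursion.

Give $X$ the topology generated by the sets $U(t\cat j)$, which thereby become clopen. We claim that $\mathcal{W}(x)$ is a neighborhood base at each $x\in X$. It suffices to show, by induction on $\lh(t)$,
that if $x\in U(t\cat j)$ then $U(t\cat j)$ includes a member of $\mathcal{W}(x)$. If $x\in X_t$, then $t\cat j\subset x$ and so $U(t\cat j)\in\mathcal{W}(x)$. Otherwise $x\in R_n\subset U(t\cat j)$
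for one of the sets $R_n$ used at $t$. This $R_n$ is a Boolean combination of sets $U(u\cat k)$ with $\lh(u)<\lh(t)$, and the complement of such a set is of the same form. So $R_n$ includes a finite intersection of
such sets that contains $x$, and the inductive hypothesis applies.

Since $\bigcap\mathcal{W}(x)=\{x\}$, the space $X$ is Hausdorff. To see that it is compact, let $\mathcal{U}$ be an ultrafilter on $X$. Define a sequence $x$ by recursion: as long as $x\res\beta\in T$,
let $x(\beta)$ be the $j<2$ for which $U((x\res\beta)\cat j)\in\mathcal{U}$. This ends with a point $x\in X$ such that $\mathcal{W}(x)\subset\mathcal{U}$, so $\mathcal{U}$ converges to $x$.

To verify countable tightness, let $x\in\overline{A}\setminus A$, and put $$Y=\{\beta<\lh(x):A\cap E(x,\beta)\ne\emptyset\}.$$ Pick $y_\beta\in A\cap E(x,\beta)$ for each $\beta\in Y$.
If $Y$ is countable, we are done, since $x\in\overline{\{y_\beta:\beta\in Y\}}$ by (a). Otherwise $\lh(x)=\omega_1$ and $Y$ includes some $S_\delta$. Then
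$x\in\overline{\{y_\beta:\beta\in S_\delta\}}$ by (b).

For $s\in 2^{<\omega}$ the set $X_s=\bigcap\mathcal{W}(s)$ is open, because $\mathcal{W}(s)$ is finite. By (b) with $\delta=\omega$, these sets form a $\pi$-base of $X$. In particular, $X$ has no
isolated points, hence every discrete $D\subset X$ is nowhere dense. So each $s\in 2^{<\omega}$ has a finite extension $s'$ with $X_{s'}\cap\overline{D}=\emptyset$. This means that $\pi[\overline{D}]$
is nowhere dense in $2^\omega$, and therefore the set $\{i<\omega_1:r_i\in\pi[\overline{D}]\}$ is bounded by some $k<\omega_1$. We conclude that $|\overline{D}|\le\aleph_{k+2}<\aleph_{\omega_1}$.
\end{proof}

By Corollary \ref{co:max}, Proposition \ref{pr:trees} and Example \ref{ex}, the statement that every countably tight compactum $X$ has a discrete subspace $D$ with $|\overline{D}|=|X|$
is independent of ZFC, and even of ZFC + $\diamondsuit$.

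The trees in Example \ref{ex} imply $2^{\omega_1}>\aleph_{\omega_1}$, and under CH this inequality is necessary for any such example, by Corollary \ref{co:max}.
We do not know whether it can replace the assumption about trees.

\begin{problem}
Assume $\diamondsuit$ and $2^{\omega_1}>\aleph_{\omega_1}$. Must there be a countably tight compactum $X$ such that $|\overline{D}|<|X|$ for every discrete $D\subset X$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{B} Z. Balogh, {\em On compact Hausdorff spaces of countable tightness},
Proc. Amer. Math. Soc. 105 (1989), 755--764.

\bibitem{D} A. Dow, {\em Closures of discrete sets in compact spaces},
Studia Sci. Math. Hungar. 42 (2005), 227--234.

\bibitem{DTTW} A. Dow, M. G. Tkachenko, V. V. Tkachuk and R. G. Wilson,
{\em Topologies generated by discrete subspaces}, Glas. Mat. Ser. III 37(57) (2002), 187--210.

\bibitem{F} V. V. Fedorchuk, {\em Fully closed mappings and the consistency of some theorems of general topology
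with the axioms of set theory}, Mat. Sb. 99 (1976), 3--33.

\bibitem{H} A. Hajnal, {\em Proof of a conjecture of S. Ruziewicz}, Fund. Math. 50 (1961), 123--128.

\bibitem{J} I. Juh\'asz, {\em Cardinal functions in topology -- ten years later},
Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, {\em First countable and almost discretely Lindel\"of $T_3$ spaces
have cardinality at most continuum}, arXiv:1612.06651.

\bibitem{JS} I. Juh\'asz and Z. Szentmikl\'ossy, {\em Discrete subspaces of countably tight compacta},
Ann. Pure Appl. Logic 140 (2006), 72--74.

\bibitem{Ko} P. Koszmider, {\em Forcing minimal extensions of Boolean algebras},
Trans. Amer. Math. Soc. 351 (1999), 3073--3117.

\bibitem{Ku} K. Kunen, {\em Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{O} A. J. Ostaszewski, {\em On countably compact, perfectly normal spaces},
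J. London Math. Soc. (2) 14 (1976), 505--516.

\bibitem{Sh} B. E. Shapirovskii, {\em Cardinal invariants in compact Hausdorff spaces},
Amer. Math. Soc. Transl. (2) 134 (1987), 93--118.

\end{thebibliography}

\end{document}
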